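\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\emax}{e_{\max}}
\newcommand{\score}{\textnormal{\texttt{score}}}
\newcommand{\run}{\textnormal{\texttt{run}}}
\newcommand{\thr}{\textnormal{\texttt{thr}}}
\allowdisplaybreaks

\begin{document}

\title{Data-Driven Annealing via Shared Seeds:\\ Tight Bounds for Learning a Cooling Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulated annealing is among the most widely used optimization heuristics, and its success depends on a cooling schedule that has to be fitted to the application. Blum, Dan and Seddighin asked how many sample instances are needed to learn a near-optimal schedule of length $m$. They showed that $\tilde O(\sqrt m)$ suffice and that $\tilde\Omega(m^{1/3})$ are necessary, leaving the exponent open.

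We determine the sample complexity up to a constant factor. For integer energies bounded by $\emax\le 2^m$, learning to error $\epsilon$ with confidence $1-\delta$ takes
$\Theta\bigl((m^{1/3}\log^{2/3}\emax+\log\frac1\delta)/\epsilon^2\bigr)$
instances. The upper bound fixes the random seed of the algorithm and counts, in expectation, the different behaviors that all schedules produce from that seed. The same count bounds the number of annealing runs that a learner needs, with an optimal exponent. It also extends, up to logarithmic factors, to algorithms that anneal a sequence of softmax choices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Local search is a standard way to attack hard optimization problems such as satisfiability, routing and circuit layout. Simulated annealing \cite{kgv} is a form of local search that can leave a local optimum. In step $i$ it proposes a random move, and it accepts a move that worsens the solution by $\Delta$ with probability $e^{-\Delta/t_i}$. The user has to supply the cooling schedule $t_1\ge\dots\ge t_m$. This choice can decide whether the search succeeds, and a schedule that suits one application may fail on another.

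Blum, Dan and Seddighin \cite{bds} proposed to learn the schedule. An application is modeled by an unknown distribution over instances. The learner sees independent samples, and must return a schedule whose probability of success on a new instance is within $\epsilon$ of the best possible. Although a schedule has $m$ parameters, they showed that $\tilde O(\sqrt m)$ samples suffice for constant $\epsilon$. They also proved a lower bound of $\tilde\Omega(m^{1/3})$. The hidden factors are polylogarithmic in $m$ and in the largest energy $\emax$. To our knowledge, neither bound has been improved since.

This paper closes the gap, logarithmic factors included. For $2\le\emax\le2^m$ the sample complexity is
\begin{equation}\label{eq:main}
\Theta\left(\frac{m^{1/3}\log^{2/3}\emax+\log(1/\delta)}{\epsilon^2}\right),
\end{equation}
where $\delta$ is the failure probability. It is attained by choosing the schedule with the best average score on the sample.

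\vspace{1em}\noindent\textbf{Seeded annealing.}
Our starting point is an idea that Balcan, Dick and White \cite{bdw} used to tune the initialization of Lloyd's clustering method. They treat the random seed as part of the input, which makes the output a piecewise constant function of the parameter. For the worst seed there are exponentially many pieces. By integrating a bound on the derivative of the sampling probabilities, they show that the \emph{expected} number of pieces is small, and this is enough for generalization.

Their seed has one uniform number for each random choice. For annealing, such a seed leaves $e^{\Theta(\sqrt m)}$ pieces even when $\emax=2$, so it leads back to the known exponent. We use a seed that makes all $m$ choices together. It is a list of candidate vectors of acceptance thresholds, from which each schedule selects one by rejection sampling. The list does not depend on the instance, so one seed serves the whole training sample.

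\vspace{1em}\noindent\textbf{Theoretical analysis.}
Write $\Gamma=m^{1/3}\lceil\log_2\emax\rceil^{2/3}$. Our main structural result says that all schedules together select only $e^{O(\Gamma)}$ different vectors in expectation. For a constant temperature, the relevant count comes from a derivative bound, as in \cite{bdw}. The main technical step is an exact identity that expresses the count for monotone schedules through the counts for constant ones. The upper bound in \eqref{eq:main} follows, and we give a matching lower bound that holds even on undirected trees.

The same structure controls the cost of simulation. For constant $\epsilon$ and $\delta$, a learner needs only $e^{O(\Gamma)}$ annealing runs, and $e^{\Omega(\Gamma)}$ are necessary when $\log\emax$ is at most a small multiple of $m^{1/4}$. For energies beyond $2^m$, including arbitrary real energies, we place the sample complexity between $\Omega(m)$ and $O(m\log m)$. Finally, we extend the exponent $1/3$ to annealed softmax choices, which include heat-bath dynamics.

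\section{Related Work}\label{sec:related}

\paragraph{Simulated annealing.}
Hajek \cite{hajek} characterized the schedules that converge to an optimum in the limit. The work closest to ours is \cite{bds}. Its upper bound builds $2^{\tilde O(\sqrt m)}$ schedules that approximate all others. Its lower bound uses gadgets that detect a small change of temperature from many repeated trials. Our lower bound follows that plan, and adds several energy scales and a testing argument to obtain the exact dependence on all parameters. Acceptance by thresholds is due to Dueck and Scheuer \cite{ds}, and it is known that annealing is a mixture of threshold rules \cite{fhs}.

\paragraph{Data-driven algorithm design.}
The learning model is due to Gupta and Roughgarden \cite{gr}. Most guarantees in it rest on a worst-case description of performance as a piecewise structured function of the parameters \cite{bnvw,bddksv}. Averaging the number of pieces over the seed is the idea we take from \cite{bdw}. Sharma \cite{sharma} recently bounded the expected number of output changes under random perturbations of the input.

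\paragraph{Coding and coupling.}
The quantity $S_m$ below is a Shtarkov sum \cite{shtarkov}, whose logarithm is the minimax regret under logarithmic loss; see \cite{jpr} for general bounds. Its relation to Fisher information in parametric families is classical \cite{rissanen}. Kot{\l}owski, Koolen and Malek \cite{kkm} obtained regret $\tilde O(m^{1/3})$ against monotone Bernoulli sequences, which is the source of the exponent in another setting. Our identity combines the isotonic likelihood estimator \cite{ayer} with Spitzer's rotation argument \cite{spitzer}. Rejection sampling from a shared list is a standard coupling \cite{holenstein,hjmr}. One could also pass from a bound on $S_m$ to generalization by a PAC-Bayesian argument \cite{mcallester,kst}. Counting pieces gives the simulation bound as well.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Simulated annealing.}
We use the model of \cite{bds}. An instance $I$ consists of a finite search graph, directed or undirected, an energy in $\{1,\dots,\emax\}$ for each node, a distribution for the starting node, and an arbitrary set of acceptable nodes. Higher energy is preferred, and $\emax\ge2$. In step $i$ the walk proposes a uniformly random neighbor. The \emph{loss} $\Delta$ of the move is the drop in energy, or $0$ if the energy does not drop. The walk moves with probability $e^{-\Delta/t_i}$ and otherwise stays where it is.

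We write $q_i=e^{-1/t_i}$, so that the acceptance probability is $q_i^\Delta$, with $0^0=1$. The set of schedules is
\[
\Q_m=\{\vec q: 1\ge q_1\ge\dots\ge q_m\ge0\}.
\]
Let $\score(I,\vec q)$ be the probability that the walk is at an acceptable node after $m$ steps. It is continuous in $\vec q$, so allowing the temperatures $0$ and $\infty$ makes no difference.

\medskip\noindent\textbf{Learning a schedule.}
For a distribution $\D$ over instances, let $\score(\D,\vec q)=\E_{I\sim\D}\,\score(I,\vec q)$. An \emph{$(\epsilon,\delta)$-learner} receives $N$ independent instances from $\D$. For every $\D$, with probability at least $1-\delta$, it returns a schedule whose score on $\D$ is within $\epsilon$ of the maximum. The sample complexity is the least $N$ for which such a learner exists. Throughout, $0<\epsilon,\delta\le1/20$, all implied constants are absolute, and
\[
B=\emax-1,\qquad L=\lceil\log_2\emax\rceil,\qquad \Gamma=m^{1/3}L^{2/3}.
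\]

\section{Seeded Annealing}\label{sec:seeded}

This section defines the seeded algorithm and bounds its expected number of pieces (Theorem~\ref{thm:pieces}). From that bound we derive the sample complexity (Theorems~\ref{thm:upper} and~\ref{thm:lower}), the number of runs needed for learning (Theorem~\ref{thm:runs}), and the extension to softmax choices (Theorem~\ref{thm:softmax}). Proofs that are sketched or omitted here appear in full in Appendix~\ref{app:details}.

We first separate the schedule from the instance. Let $\Y=\{0,\dots,B\}$. For $q\in[0,1]$, define a distribution on $\Y$ by
\[
p_q(y)=q^y(1-q)\quad\text{for }y<B,\qquad p_q(B)=q^B.
\]
If $Y\sim p_q$, then $\Pr(Y\ge\Delta)=q^\Delta$ for every $\Delta\in\Y$. So annealing can be carried out by drawing a \emph{threshold vector} from $P_{\vec q}(y)=\prod_ip_{q_i}(y_i)$, and accepting the move in step $i$ exactly when its loss is at most $y_i$. Let $\run(I,y)\in[0,1]$ be the probability of success with thresholds $y$, over the starting node and the proposals. Then
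\begin{equation}\label{eq:mixture}
\score(I,\vec q)=\E_{Y\sim P_{\vec q}}\,\run(I,Y).
\end{equation}

\medskip\noindent\textbf{Notation.}
For $y\in\Y^n$, define the largest probability of $y$ under a monotone schedule and under a constant one, and the corresponding sums:
\[
\bar P(y)=\max_{\vec q\in\Q_n}P_{\vec q}(y),\quad
M(y)=\max_{q\in[0,1]}\prod_{i=1}^np_q(y_i),\quad
S_n=\sum_{y\in\Y^n}\bar P(y),\quad
R_n=\sum_{y\in\Y^n}M(y).
\]
Put $S_0=1$. A \emph{seed} is a sequence $Z=(W_j,z_j)_{j\ge1}$ of independent variables, where $W_j\in\Y^m$ has distribution $\bar P/S_m$ and $z_j$ is uniform on $[0,1]$. Appendix~\ref{app:notation} lists the notation.

\begin{algorithm}[ht]
\caption{Seeded annealing}\label{alg:seeded}
\textbf{Input:} instance $I$, schedule $\vec q\in\Q_m$, seed $Z=(W_j,z_j)_{j\ge1}$.\\
\textbf{Phase 1: Selecting thresholds}
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item Find the first $j$ with $z_j\le P_{\vec q}(W_j)/\bar P(W_j)$, and set $y=W_j$.
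\end{enumerate}
\textbf{Phase 2: Local search}
\begin{enumerate}[itemsep=0pt,topsep=2pt,start=2]
\item Draw the starting node.
\item For $i=1,\dots,m$, propose a random neighbor and move to it if the loss is at most $y_i$.
\end{enumerate}
\textbf{Output:} the final node.
\end{algorithm}

Let $\thr(\vec q,Z)$ be the vector selected in Phase 1. Each index $j$ passes the test with $W_j=y$ with probability $P_{\vec q}(y)/S_m$. Hence $\thr(\vec q,Z)\sim P_{\vec q}$, and Algorithm~\ref{alg:seeded} with a random seed is exactly simulated annealing. For a fixed seed, the schedules fall into pieces according to the vector they select. The pieces are indexed by
\[
\T(Z)=\{\thr(\vec q,Z):\vec q\in\Q_m\}.
\]

The form of the seed matters. Suppose that $B=1$ and that we instead set $y_i=1$ when $z_i\le q_i$, with one uniform $z_i$ per step. The possible sets $\{i:y_i=1\}$ are the down-sets of the points $(i,z_i)$ in the coordinatewise order. Taking maximal elements matches them with the decreasing subsequences of $z_1,\dots,z_m$, so their expected number is $\sum_k\binom mk/k!=e^{\Theta(\sqrt m)}$. On the other hand, under any seeding with the correct marginals, some schedule selects $y$ with probability at least $\bar P(y)$. No seeding can therefore have fewer than $S_m$ pieces in expectation. We will see that Algorithm~\ref{alg:seeded} comes within a polynomial factor of this limit.

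\paragraph{Sample efficiency.}
We begin with a constant temperature.

\begin{lemma}\label{lem:constant}
For every $n\ge1$, we have $R_n\le1+\frac\pi2L\sqrt n\le3L\sqrt n$.
\end{lemma}

\begin{proof}[Proof sketch]
As $q$ moves from $0$ to $1$, probability mass flows between threshold vectors, and $R_n-1$ is at most the total flow. The rate of flow is half the expected absolute value of a sum of $n$ independent centered terms, so it is $O(\sqrt n)$ for each $q$. Integrating over $q$ gives the factor $L$.
\end{proof}

The next lemma passes from constant schedules to monotone ones without any loss.

\begin{lemma}\label{lem:identity}
As formal power series,
\[
\sum_{n\ge0}S_nx^n=\exp\Bigl(\sum_{n\ge1}\frac{R_n}{n}\,x^n\Bigr).
\]
\end{lemma}

\begin{proof}[Proof sketch]
The monotone schedule that makes $y$ most likely is constant on each face of a concave majorant built from $y$. So $y$ splits into blocks with decreasing temperatures, and $\bar P(y)$ is the product of the values of $M$ on the blocks. Apart from ties, exactly one of the $n$ rotations of a word of length $n$ is a block, which explains the factor $1/n$. A collection of blocks has only one admissible order, which explains the exponential.
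\end{proof}

We can now prove the main structural result.

\begin{theorem}\label{thm:pieces}
For all $m\ge1$ and $\emax\ge2$, we have $\ln S_m\le7\Gamma$ and $\E_Z|\T(Z)|\le e^{O(\Gamma)}$.
\end{theorem}

\begin{proof}
All coefficients in Lemma~\ref{lem:identity} are nonnegative. Substituting $x=e^{-s}$ with $s>0$ and using Lemma~\ref{lem:constant} gives
\[
\ln S_m\le sm+3L\sum_{n\ge1}\frac{e^{-sn}}{\sqrt n}\le sm+3L\int_0^\infty\frac{e^{-su}}{\sqrt u}\,du=sm+3L\sqrt{\pi/s}.
\]
For $s=(L/m)^{2/3}$ the right side is $(1+3\sqrt\pi)\Gamma\le7\Gamma$.

Next we show that all schedules stop early in the list. Cut $[0,1]$ into $G=2m\emax^2$ equal intervals, and so cut $[0,1]^m$ into $G^m$ boxes. We have $|\partial_qp_q(y)|\le B$ and $|\Y|=\emax$. Hence on each interval
\[
\sum_{y\in\Y}\min_qp_q(y)\ge1-\frac{\emax B}G\ge1-\frac1{2m}.
\]
Fix a box that meets $\Q_m$, and let $\underline P(y)$ be the product over the coordinates of these minima. Then $\sum_y\underline P(y)\ge1/2$, and $\underline P\le P_{\vec q}\le\bar P$ for every schedule $\vec q$ in the box. Each index $j$ independently satisfies $z_j\le\underline P(W_j)/\bar P(W_j)$ with probability at least $1/(2S_m)$. When it does, every schedule in the box stops at or before $j$. A union bound over the boxes gives $\Pr(|\T(Z)|>j)\le G^me^{-j/(2S_m)}$, so
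\[
\E|\T(Z)|\le1+\int_0^\infty\min\bigl\{1,G^me^{-u/(2S_m)}\bigr\}\,du=1+2S_m(1+m\ln G).
\]
The factor $1+m\ln G$ is polynomial in $mL\le\Gamma^3$, and the theorem follows.
\end{proof}

Since the pieces are the same for all instances, uniform convergence follows quickly.

\begin{theorem}\label{thm:upper}
For all $m\ge1$ and $\emax\ge2$, a sample $I_1,\dots,I_N$ of size $N=O\bigl((\Gamma+\log\frac1\delta)/\epsilon^2\bigr)$ from any $\D$ satisfies, with probability at least $1-\delta$,
\[
\Phi:=\sup_{\vec q\in\Q_m}\Bigl|\frac1N\sum_{i=1}^N\score(I_i,\vec q)-\score(\D,\vec q)\Bigr|\le\frac\epsilon2.
\]
In particular, maximizing the average score on the sample is an $(\epsilon,\delta)$-learner. The same holds for any score of the form \eqref{eq:mixture}, with an arbitrary function $\run$ taking values in $[0,1]$.
\end{theorem}

\begin{proof}
For $y\in\Y^m$, let $F(y)=\frac1N\sum_i\run(I_i,y)-\E_{I\sim\D}\,\run(I,y)$. Draw a seed $Z$ independently of the sample. By \eqref{eq:mixture},
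\[
\Phi=\sup_{\vec q}\bigl|\E_ZF(\thr(\vec q,Z))\bigr|\le\E_Z\max_{y\in\T(Z)}|F(y)|.
\]
By Hoeffding's lemma, each $F(y)$ is centered and sub-Gaussian with variance proxy $1/(4N)$. For fixed $Z$, the set $\T(Z)$ does not depend on the sample. The usual maximal inequality therefore bounds the expected maximum by $\sqrt{\ln(2|\T(Z)|)/(2N)}$. Jensen's inequality and Theorem~\ref{thm:pieces} give
\[
\E\Phi\le\sqrt{\frac{\ln(2\,\E|\T(Z)|)}{2N}}=O\bigl(\sqrt{\Gamma/N}\bigr).
\]
Replacing one instance changes $\Phi$ by at most $1/N$. By McDiarmid's inequality, $\Phi\le\E\Phi+\sqrt{\ln(1/\delta)/(2N)}$ with probability at least $1-\delta$.
\end{proof}

The next theorem shows that no learner does better, which completes the proof of \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $m_0$ such that, for $m\ge m_0$ and $2\le\emax\le2^m$, every $(\epsilon,\delta)$-learner needs $\Omega\bigl((\Gamma+\log\frac1\delta)/\epsilon^2\bigr)$ samples. This holds even if all search graphs are undirected trees.
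\end{theorem}

\begin{proof}[Proof sketch]
A loss of size $2^s$ is sensitive to temperatures of order $2^s$, so the energies provide $L$ scales. Split each scale into $r$ levels. With $O(r^2)$ steps an instance can tell two adjacent levels apart. A schedule can thus encode $Lr$ separately readable bits in $O(Lr^3)$ steps, and $r\approx(m/L)^{1/3}$ gives $\Omega(\Gamma)$ bits. The distribution slightly favors one value of each bit, and the learner has to discover most of the favored values.
\end{proof}

Once $\emax$ passes $2^m$, the dependence on it almost disappears. Theorem~\ref{thm:lower} gives $\Omega\bigl((m+\log\frac1\delta)/\epsilon^2\bigr)$ in this range, and the following bound is within a factor $\log m$ of that.

\begin{theorem}\label{thm:real}
For arbitrary real energies, $O\bigl((m\log(2m)+\log\frac1\delta)/\epsilon^2\bigr)$ samples suffice.
\end{theorem}

\paragraph{Simulation efficiency.}
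Search graphs are usually too large to write down, so a learner estimates scores by running the search and testing whether the final node is acceptable. Trying every schedule in the discretization of \cite{bds} takes $2^{\tilde O(\sqrt m)}$ runs. With a shared seed, one run serves all schedules in a piece. The next theorem counts runs and tests only. It does not bound the other computation done by the learner.

\begin{theorem}\label{thm:runs}
The following statements hold.
\begin{enumerate}[itemsep=0pt]
\item There is an $(\epsilon,\delta)$-learner with the sample size of Theorem~\ref{thm:upper} that accesses its instances only by running Phase 2 of Algorithm~\ref{alg:seeded} and testing the final node. It makes $e^{O(\Gamma)}\epsilon^{-2}\log\frac1{\epsilon\delta}$ runs in expectation.
\item There is an absolute constant $c_0>0$ such that, if $L\le c_0m^{1/4}$, every $(\epsilon,\delta)$-learner tests $e^{\Omega(\Gamma)}$ nodes in expectation for some $\D$. This holds even if the graphs and energies are given to it for free.
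\end{enumerate}
\end{theorem}

\paragraph{Generalized families.}
Many algorithms use a temperature to choose among several options at once. Our bounds carry over to them.

\begin{definition}
A \emph{softmax algorithm} makes $m$ choices. Before choice $i$, the instance, the earlier choices and the algorithm's private randomness determine at most $n$ options, each with a real cost $h$. An option is chosen with probability proportional to $e^{-\alpha_ih}$. The parameters $\alpha_i$ are used nowhere else, and the algorithm ends with a utility in $[0,1]$.
\end{definition}

Examples include annealed heat-bath dynamics, and sampling from a language model with a decreasing temperature. Another is the seeding rule of \cite{bdw} with an exponent that grows from one center to the next. There the cost of a point is minus the logarithm of its distance to the current centers.

\begin{theorem}\label{thm:softmax}
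Fix $0<\alpha_\ell\le\alpha_h$ and let $\kappa=\log(m/\epsilon)$. For any softmax algorithm and any distribution over instances, a sample of size
\[
O\left(\frac{(m\kappa)^{1/3}\bigl(\log n\,\log\frac{\alpha_h}{\alpha_\ell}+\kappa\bigr)^{2/3}+\log\frac1\delta}{\epsilon^2}\right)
\]
has the following property with probability at least $1-\delta$. For all schedules $\alpha_\ell\le\alpha_1\le\dots\le\alpha_m\le\alpha_h$, the sample average of the expected utility is within $\epsilon$ of its mean.
\end{theorem}

\begin{proof}[Proof sketch]
Round each $\alpha_i$ down to a geometric grid of ratio $1+1/\ln n$. Propose an option using the rounded parameter, and correct for the rounding by an acceptance test. Each test passes with constant probability. After rescaling, the tests are threshold tests under a single monotone schedule, so Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Conclusion}

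We determined the number of instances needed to learn a cooling schedule, up to a constant factor, whenever $\emax\le2^m$. The argument counts the pieces of a seeded algorithm in expectation, and the improvement from $\sqrt m$ to $m^{1/3}$ comes from choosing the seed so that this count is nearly as small as possible. Two questions remain. For unbounded energies, our bounds differ by a factor $\log m$. We also do not know whether the total running time of the learner can be reduced to $e^{O(\Gamma)}$.

\begin{thebibliography}{99}\small
\bibitem{ayer} M. Ayer, H. D. Brunk, G. M. Ewing, W. T. Reid, and E. Silverman. An empirical distribution function for sampling with incomplete information. \emph{Ann. Math. Statist.}, 26, 1955.
\bibitem{bddksv} M.-F. Balcan, D. DeBlasio, T. Dick, C. Kingsford, T. Sandholm, and E. Vitercik. How much data is sufficient to learn high-performing algorithms? In \emph{STOC}, 2021.
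\bibitem{bdw} M.-F. Balcan, T. Dick, and C. White. Data-driven clustering via parameterized Lloyd's families. In \emph{NeurIPS}, 2018. arXiv:1809.06987.
\bibitem{bnvw} M.-F. Balcan, V. Nagarajan, E. Vitercik, and C. White. Learning-theoretic foundations of algorithm configuration for combinatorial partitioning problems. In \emph{COLT}, 2017.
\bibitem{bds} A. Blum, C. Dan, and S. Seddighin. Learning complexity of simulated annealing. In \emph{AISTATS}, 2021. arXiv:2003.02981.
\bibitem{ds} G. Dueck and T. Scheuer. Threshold accepting: a general purpose optimization algorithm appearing superior to simulated annealing. \emph{J. Comput. Phys.}, 90, 1990.
\bibitem{fhs} A. Franz, K. H. Hoffmann, and P. Salamon. Best possible strategy for finding ground states. \emph{Phys. Rev. Lett.}, 86, 2001.
\bibitem{gr} R. Gupta and T. Roughgarden. A PAC approach to application-specific algorithm selection. \emph{SIAM J. Comput.}, 46, 2017.
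\bibitem{hajek} B. Hajek. Cooling schedules for optimal annealing. \emph{Math. Oper. Res.}, 13, 1988.
\bibitem{hjmr} P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inform. Theory}, 56, 2010.
\bibitem{holenstein} T. Holenstein. Parallel repetition: simplifications and the no-signaling case. In \emph{STOC}, 2007.
\bibitem{jpr} Z. Jia, Y. Polyanskiy, and A. Rakhlin. On the minimax regret of sequential probability assignment via square-root entropy. arXiv:2503.17823, 2025.
\bibitem{kst} S. Kakade, K. Sridharan, and A. Tewari. On the complexity of linear prediction: risk bounds, margin bounds, and regularization. In \emph{NIPS}, 2008.
\bibitem{kgv} S. Kirkpatrick, C. D. Gelatt, and M. P. Vecchi. Optimization by simulated annealing. \emph{Science}, 220, 1983.
\bibitem{kkm} W. Kot{\l}owski, W. M. Koolen, and A. Malek. Online isotonic regression. In \emph{COLT}, 2016.
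\bibitem{mcallester} D. McAllester. PAC-Bayesian model averaging. In \emph{COLT}, 1999.
\bibitem{rissanen} J. Rissanen. Fisher information and stochastic complexity. \emph{IEEE Trans. Inform. Theory}, 42, 1996.
\bibitem{sharma} D. Sharma. Computational complexity of data-driven configuration for integer programming, clustering, and learning algorithms. arXiv:2611.41887, 2026.
\bibitem{shtarkov} Y. M. Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inform. Transm.}, 23, 1987.
\bibitem{spitzer} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.}, 82, 1956.
\bibitem{talagrand} M. Talagrand. Sharper bounds for Gaussian and empirical processes. \emph{Ann. Probab.}, 22, 1994.
\bibitem{tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\appendix

\section{Table of Notation}\label{app:notation}

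\begin{center}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\ \hline
$m$, $\emax$ & length of the schedule, largest energy\\
$B$, $L$, $\Gamma$ & $\emax-1$, \ $\lceil\log_2\emax\rceil$, \ $m^{1/3}L^{2/3}$\\
$\Q_m$ & nonincreasing schedules, with $q_i=e^{-1/t_i}$\\
$\Y$ & the possible thresholds $\{0,\dots,B\}$\\
$p_q$, $P_{\vec q}$ & distribution of one threshold, and of the threshold vector\\
$M(y)$, $R_n$ & largest probability of $y$ under a constant schedule, and its sum\\
$\bar P(y)$, $S_n$ & largest probability of $y$ under a monotone schedule, and its sum\\
$\run(I,y)$ & probability of success on $I$ with thresholds $y$\\
$\thr(\vec q,Z)$, $\T(Z)$ & vector that $\vec q$ selects from the seed $Z$, and the set of all such vectors\\ \hline
\end{tabular}
\end{center}

\section{Details from Section~\ref{sec:seeded}}\label{app:details}

We start with the two counting lemmas. For a threshold $y\in\Y$, write $a(y)=y$ and $b(y)=\mathbf 1[y<B]$. Then $p_q(y)=q^{a(y)}(1-q)^{b(y)}$ and $a(y)+b(y)\ge1$.

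\begin{proof}[Proof of Lemma~\ref{lem:constant}]
Let $f_y(q)=\prod_{i=1}^np_q(y_i)$. Then $M(y)\le f_y(0)+\int_0^1\max\{f_y'(q),0\}\,dq$. Since $\sum_yf_y=1$ and $\sum_yf_y'=0$, summing over $y$ gives
\[
R_n\le1+\frac12\int_0^1\sum_y|f_y'(q)|\,dq.
\]
Fix $q\in(0,1)$, and let $Y_1,\dots,Y_n$ be independent with distribution $p_q$. The variables $\partial_q\ln p_q(Y_i)$ are independent and centered. If $J(q)$ denotes their variance, then
\[
\sum_y|f_y'(q)|=\E\Bigl|\sum_{i=1}^n\partial_q\ln p_q(Y_i)\Bigr|\le\sqrt{nJ(q)}.
\]
Put $\nu=1+q+\dots+q^{B-1}\le\min\{B,1/(1-q)\}$. Then $\E a(Y_1)=q\nu$ and $\E b(Y_1)=1-q^B=(1-q)\nu$, so
\[
J(q)=-\E\,\partial_q^2\ln p_q(Y_1)=\frac{\E a(Y_1)}{q^2}+\frac{\E b(Y_1)}{(1-q)^2}=\frac{\nu}{q(1-q)}.
\]
Substitute $q=\cos^2(\pi u/2)$ and use $\sin(\pi u/2)\ge u$ on $[0,1]$. This gives
\[
\int_0^1\sqrt{J(q)}\,dq\le\pi\int_0^1\min\{\sqrt B,1/u\}\,du=\pi\bigl(1+\tfrac12\ln B\bigr)\le\pi L.
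\]
The last step holds because $B=1$ when $L=1$, and $1+\frac{\ln2}2L\le L$ when $L\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Regard threshold vectors as words over $\Y$, and extend $a$ and $b$ to words by addition. Draw a word as a path in the plane, in which the letter $y$ is the step $(a(y)+b(y),\,a(y))$. Every step moves strictly to the right. The \emph{slope} of a nonempty word $w$ is the slope $\rho(w)=a(w)/(a(w)+b(w))$ of the chord joining the ends of its path. The function $q^{a(w)}(1-q)^{b(w)}$ is maximized at $q=\rho(w)$, so
\begin{equation}\label{eq:M}
M(w)=\prod_ip_{\rho(w)}(w_i).
\end{equation}
For a word $w$ of length $n$ and slope $\rho$, define the heights above the chord,
\[
H_j=\sum_{i\le j}\bigl(a(w_i)-\rho\,(a(w_i)+b(w_i))\bigr),\qquad H_0=H_n=0.
\]
Call $w$ a \emph{block} if all $H_j\le0$, and a \emph{primitive block} if $H_j<0$ for $0<j<n$.

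\emph{Step 1: factorization.} Cut the path of a word at the corners of its least concave majorant. This writes the word as a concatenation of blocks with strictly decreasing slopes. Conversely, in any such concatenation the chords of the blocks form the least concave majorant. So every word has exactly one such factorization $w=w^1\cdots w^k$.

We claim that $\bar P(w)=\prod_jM(w^j)$. The schedule that equals $\rho(w^j)$ on the positions of $w^j$ is nonincreasing and attains this value. For the other inequality, it suffices to show that $P_{\vec q}(v)\le M(v)$ for every block $v$ and every nonincreasing $\vec q$. Let $v$ have length $n$ and slope $\rho$. If $\rho\in\{0,1\}$, then $M(v)=1$ and there is nothing to prove. Otherwise, bound each concave function $q\mapsto\ln p_q(v_i)$ by its tangent at $\rho$, and sum by parts:
\[
\ln P_{\vec q}(v)-\ln M(v)\le\sum_{i=1}^n\frac{H_i-H_{i-1}}{\rho(1-\rho)}\,(q_i-\rho)=\sum_{i=1}^{n-1}\frac{H_i\,(q_i-q_{i+1})}{\rho(1-\rho)}\le0.
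\]
This proves the claim.

\emph{Step 2: generating functions.} Let $A_\rho(x)$ be the sum of $M(w)x^{|w|}$ over the primitive blocks of slope $\rho$. Cutting at the zeros of $H$ shows that the blocks of slope $\rho$ correspond bijectively to the nonempty sequences of primitive blocks of slope $\rho$. By \eqref{eq:M}, $M$ is multiplicative on words of equal slope. Step 1 therefore gives
\begin{equation}\label{eq:product}
\sum_{n\ge0}S_nx^n=\prod_\rho\frac1{1-A_\rho(x)}=\exp\Bigl(\sum_\rho\sum_{k\ge1}\frac{A_\rho(x)^k}k\Bigr).
\end{equation}
Only finitely many slopes contribute to each coefficient, so these expressions are well defined.

\emph{Step 3: rotations.} Let $\mathcal W_{n,\rho,k}$ be the set of words of length $n$ and slope $\rho$ for which exactly $k$ of $H_0,\dots,H_{n-1}$ equal the maximum height. The blocks in this set are the concatenations of $k$ primitive blocks, so their total weight under $M$ is $[x^n]A_\rho(x)^k$. Each of the $n$ cyclic rotations permutes $\mathcal W_{n,\rho,k}$ and preserves $M$. The rotation of $w$ that begins after position $j$ is a block exactly when $H_j$ is maximal. Count with weight $M(w)$ the pairs $(w,j)$ for which this happens, first by $j$ and then by $w$:
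\[
n\cdot[x^n]A_\rho(x)^k=k\sum_{w\in\mathcal W_{n,\rho,k}}M(w).
\]
Divide by $nk$ and sum over $\rho$ and $k$. The coefficient of $x^n$ in the exponent of \eqref{eq:product} is $R_n/n$, as required.
\end{proof}

Next we prove the lower bound on the sample complexity.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $m_0=60000$ and set
\[
\ell=\min\{L,\lfloor m/m_0\rfloor\},\quad r=\bigl\lfloor(m/(m_0\ell))^{1/3}\bigr\rfloor,\quad K=\ell r,\quad c=500r^2,\quad\tau=60c.
\]
Then $\ell,r\ge1$ and $K\tau\le m/2$. Since $L\le m$, we have $\ell=\Omega(L)$ and $K=\Omega(\Gamma)$.

\emph{The schedules.} Divide the first $K\tau$ steps into $K$ windows of length $\tau$. For window $k=sr+j$, with $0\le s<\ell$ and $1\le j\le r$, define
\[
\Delta_k=2^{\ell-1-s}\le B,\qquad \pi_k^+=\frac12-\frac{j-1}{4r},\qquad \pi_k^-=\frac12-\frac j{4r}.
\]
For $\sigma\in\{\pm1\}^K$, let the schedule $\vec q_\sigma$ equal $(\pi_k^{\sigma_k})^{1/\Delta_k}$ in window $k$, and keep its last value afterwards. The smaller option for window $k$ equals the larger option for window $k+1$. At a change of scale this is the identity $(1/4)^{1/\Delta}=(1/2)^{2/\Delta}$. Hence $\vec q_\sigma\in\Q_m$ for every $\sigma$.

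\emph{The instances.} We first use rooted trees with edges directed away from the root, where the walk starts. All energies are $\emax$ unless stated otherwise. A \emph{trial} for window $k$ starts at a node with two children, of energies $\emax$ and $\emax-\Delta_k$. Each of the two has a single child, at which the trial ends. If the loss $\Delta_k$ is accepted with a fixed probability $p$, the walk takes the lower branch with probability $p/(1+p)$. The duration of the trial is one plus a geometric variable with parameter $(1+p)/2$. It has mean $1+2/(1+p)\le3$ and variance at most $2$.

\emph{Test $k$} consists of $c$ trials in succession, so it is a tree that records their outcomes. The values of $p/(1+p)$ at $p=\pi_k^+$ and $p=\pi_k^-$ differ by at least $\frac49\cdot\frac1{4r}=\frac1{9r}$. The \emph{verdict} is $+$ if the fraction of lower branches exceeds the midpoint of these two values, and $-$ otherwise. When $p=\pi_k^{\sigma_k}$ throughout, Hoeffding's inequality shows that the verdict differs from $\sigma_k$ with probability at most $\exp(-2c/(18r)^2)<1/20$. By Markov's inequality, the test lasts more than $\tau$ steps with probability at most $1/20$.

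Tree $k$ consists of a path with $(k-1)\tau$ edges, then test $k$, then a path with $m$ edges from each end of the test. The nodes of these last paths carry the verdict. In the instance $I_k^+$, the acceptable nodes are those with verdict $+$. In $I_k^-$ they are all the other nodes. Write $u_k(\vec q)=\score(I_k^+,\vec q)=1-\score(I_k^-,\vec q)$. Under $\vec q_\sigma$, with probability at least $0.9$ the test ends inside window $k$ with verdict $\sigma_k$. Hence
\begin{equation}\label{eq:margin}
\sigma_k\bigl(u_k(\vec q_\sigma)-\tfrac12\bigr)\ge0.4\qquad\text{for all }\sigma\text{ and }k.
\end{equation}

To make the trees undirected, recursively replace the subtree of each child by $U$ copies, and drop the directions. The probability that the walk ever proposes a parent is at most $m/U$. So every score of every schedule changes by at most $m/U$, and we choose $U$ to make this at most $\epsilon/8$. It therefore suffices to prove the bound on the directed trees, for learners with error $1.5\epsilon$.

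\emph{The distributions.} We follow Assouad's method \cite[Chapter 2]{tsybakov}. Put $\beta=10\epsilon\le1/2$, and let $\D_\sigma$ give $I_k^\pm$ the probability $(1\pm\beta\sigma_k)/(2K)$. For every schedule $\vec q$,
\[
\score(\D_\sigma,\vec q)=\tfrac12+\beta X_\sigma(\vec q),\qquad X_\sigma(\vec q)=\frac1K\sum_k\sigma_k\bigl(u_k(\vec q)-\tfrac12\bigr)\in[-\tfrac12,\tfrac12].
\]
By \eqref{eq:margin}, the output $\hat q$ of the learner satisfies $X_\sigma(\hat q)\ge0.4-0.15=1/4$ with probability at least $1-\delta$. Since $\delta\le1/20$, this gives $\E X_\sigma(\hat q)\ge1/5$.

If $\sigma$ and $\sigma'$ differ in one coordinate, then $\mathrm{KL}(\D_\sigma\|\D_{\sigma'})=\frac\beta K\ln\frac{1+\beta}{1-\beta}\le3\beta^2/K$. By Pinsker's inequality, the two laws of a sample of size $N$ are within total variation distance $\sqrt{3N\beta^2/(2K)}$. Take $\sigma$ uniformly at random, and pair the sign vectors that differ in coordinate $k$. Since $u_k\in[0,1]$, we get
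\[
\E\bigl[\sigma_k(u_k(\hat q)-\tfrac12)\bigr]\le\tfrac12\sqrt{3N\beta^2/(2K)}.
\]
Averaging over $k$ and comparing with $1/5$ gives $N\ge K/(10\beta^2)=\Omega(\Gamma/\epsilon^2)$.

Finally, $X_{-\sigma}=-X_\sigma$, so the sign of $X_\sigma(\hat q)$ distinguishes $\D_\sigma$ from $\D_{-\sigma}$ with both error probabilities at most $\delta$. The Bretagnolle--Huber inequality says that the two error probabilities of a test between $P$ and $P'$ sum to at least $\frac12e^{-\mathrm{KL}(P\|P')}$ \cite[Chapter 2]{tsybakov}. Here $\mathrm{KL}(\D_\sigma\|\D_{-\sigma})\le3\beta^2$, so $N\ge\ln\frac1{4\delta}/(3\beta^2)$. The two bounds together prove the theorem.
\end{proof}

One could instead count a run as successful if it \emph{visits} an acceptable node. Theorem~\ref{thm:upper} covers this score too. For the lower bound, let the acceptable nodes of $I_k^-$ be only those with verdict $-$. The test has at least $m/2$ steps available and needs $2c\le m/60$ moves, and under any schedule each step moves with probability at least $1/2$. By Hoeffding's inequality, it fails to finish with probability at most $e^{-m/5}$. All scores then change by at most $\epsilon/8+e^{-m/5}$, so the proof applies whenever $\epsilon\ge8e^{-m/5}$.

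\begin{proof}[Proof of Theorem~\ref{thm:real}]
Attach to each instance its own independent uniform variables: one for the starting node, and two for each step, for the proposal and its acceptance. A move is accepted when its acceptance variable is at most $q_i^\Delta$. Each schedule now defines a $\{0,1\}$-valued function of the instance and these variables, whose mean is $\score(\D,\vec q)$.

Fix $N$ such inputs. Given the states of all $N$ walks before step $i$, the set of walks that accept their proposal only grows with $q_i$. So step $i$ has at most $N+1$ joint outcomes, and the whole run has at most $(N+1)^m$. Shattering the inputs requires $2^N\le(N+1)^m$, so the VC dimension is $O(m\log(2m))$. For a class of VC dimension $v$, a sample of size $O((v+\log\frac1\delta)/\epsilon^2)$ estimates all means to within $\epsilon/2$ with probability at least $1-\delta$ \cite{talagrand}. The learner draws the extra variables itself and returns the schedule with the most successes.
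\end{proof}

We now turn to the number of runs.

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
\emph{Upper bound.} Let $\mathcal N$ be the set of schedules whose entries are multiples of $1/\lceil m\emax^2/\epsilon\rceil$. Rounding a schedule down to $\mathcal N$ preserves monotonicity. Since $|\partial_qp_q(y)|\le B$, it changes $P_{\vec q}$ by at most $\epsilon/2$ in total variation, and so changes every score by at most $\epsilon/2$. By Theorem~\ref{thm:upper}, we may take the sample large enough that $\Phi\le\epsilon/8$ with probability at least $1-\delta/2$.

Repeat the following $T$ times. Pick a uniformly random instance from the sample and a fresh seed $Z$. Run Phase 2 once for each distinct vector in $\{\thr(\vec q,Z):\vec q\in\mathcal N\}$, and credit the result to all schedules that selected this vector. At the end, return the schedule with the most successes.

Given the sample, the $T$ results credited to a fixed $\vec q$ are independent, and their mean is the average score of $\vec q$ on the sample. By Hoeffding's inequality and a union bound, $T=O(\epsilon^{-2}\log(|\mathcal N|/\delta))$ makes all these estimates accurate to $\epsilon/8$ with probability at least $1-\delta/2$. The output is then within $2(\epsilon/8+\epsilon/8)+\epsilon/2=\epsilon$ of optimal. By Theorem~\ref{thm:pieces}, the expected number of runs is at most $Te^{O(\Gamma)}$. Since $\log|\mathcal N|=O(m(L+\log(m/\epsilon)))$ and $mL\le\Gamma^3$, this is the stated bound.

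\emph{Lower bound.} We use the notation from the proof of Theorem~\ref{thm:lower}. If $c_0$ is small enough, then $m\ge m_0$, $\ell=L$ and $r\ge100L$. Build one directed tree that performs tests $1,\dots,K$ in order, with a path before each test and a path with $m$ edges after the last. In the instance $I_\sigma$, a node is acceptable if it follows all the tests and at most $K/4$ of its verdicts differ from $\sigma$.

Let $\sigma$ be uniformly random. Consider an ideal walk in which test $k$ always uses the acceptance probability $\pi_k^{\sigma_k}$, whatever the time. The durations of the tests are independent, with means at most $3c$. The two conditional means of duration $k$, given $\sigma_k$, differ by at most $c/(2r)$. So each duration has variance at most $2c+(c/(4r))^2\le34c$. Choose the lengths of the paths so that the expected number of steps before test $k$ is within $1$ of $(k-1)\tau+2c$. The resulting tree does not depend on $\sigma$.

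By Kolmogorov's maximal inequality, all partial sums of the durations are within $c$ of their means, except with probability at most $34K/c\le L/r\le1/100$. In that case every test lies inside its own window, so the ideal walk coincides with the real walk under $\vec q_\sigma$ driven by the same random numbers. The ideal walk has at most $K/20$ wrong verdicts in expectation, and so has more than $K/4$ with probability at most $1/5$. Therefore $\E_\sigma\,\score(I_\sigma,\vec q_\sigma)\ge0.79$.

Let $\D$ be concentrated on $I_\sigma$. Suppose that for every $\sigma$ the learner tests at most $T$ nodes in expectation. Stop it, with an arbitrary output, if it tries to test more than $20T$ nodes. The expected score of its output is still at least $0.79-\epsilon-\delta-1/20\ge0.6$. On the other hand, by Hoeffding's inequality any fixed node is acceptable with probability at most $e^{-K/8}$ over $\sigma$. Fix the randomness of the learner, and consider the execution in which every tested node is reported unacceptable. Its tests and its output do not depend on $\sigma$, so that output has expected score at most $e^{-K/8}$. The real execution differs from it with probability at most $20Te^{-K/8}$. Hence $(20T+1)e^{-K/8}\ge0.6$. Since $K\ge100$ and $K=\Omega(\Gamma)$, we get $T=e^{\Omega(\Gamma)}$.
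\end{proof}

It remains to reduce softmax choices to threshold tests.

\begin{proof}[Proof of Theorem~\ref{thm:softmax}]
We may assume $n\ge3$. Put $\eta=1/\ln n$, $\gamma_g=\alpha_\ell(1+\eta)^{g-1}$, and
\[
G=\Bigl\lfloor\frac{\ln(\alpha_h/\alpha_\ell)}{\ln(1+\eta)}\Bigr\rfloor=O\Bigl(\log n\,\log\frac{\alpha_h}{\alpha_\ell}\Bigr).
\]
The \emph{level} of $\alpha\in[\alpha_\ell,\alpha_h]$ is the integer $g\in\{0,\dots,G\}$ with $\gamma_{g+1}\le\alpha<\gamma_{g+2}$. Then $\alpha=\gamma_g(1+\eta x)$ for some $x\in[1,3)$.

Consider one choice, and shift the costs so that the least is $0$. Propose an option from the distribution $\mu$ proportional to $e^{-\gamma_gh}$, and accept it with probability $e^{-x\eta\gamma_gh}$. An accepted option has exactly the required distribution. The normalizing constant $C$ of $\mu$ is at least $1$, and the entropy of $\mu$ is $\gamma_g\E_\mu h+\ln C\le\ln n$. Hence $\eta\gamma_g\E_\mu h\le1$, and by Jensen's inequality a proposal is accepted with probability at least $e^{-3}$. Reserve $k=\lceil e^3\ln(m/\epsilon)\rceil$ attempts for each choice. Use the first accepted option, or an arbitrary option if there is none. The probability that some choice has none is at most $\epsilon$.

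We now express the $mk$ attempts as threshold tests. Let $\Lambda=\lceil mk/\epsilon\rceil$ and $B'=3^{G+1}\Lambda^2$. To an attempt, assign the inverse temperature and the integer loss
\[
\lambda=\frac{x\,3^g}{3^{G+1}\Lambda},\qquad
\Delta=\min\bigl\{B',\ \lceil\eta\gamma_gh\,3^{G+1-g}\Lambda\rceil\bigr\}.
\]
Because $x\in[1,3)$, the value $\lambda$ is nondecreasing in $\alpha$. So the numbers $e^{-\lambda}$ form a schedule in $\Q_{mk}$. Without the ceiling and the cap, $e^{-\lambda\Delta}$ would equal the desired acceptance probability. If the cap is inactive, the error is at most $\lambda\le1/\Lambda$. If it is active, the error is at most $e^{-\lambda B'}\le e^{-\Lambda}\le1/\Lambda$. So the simulation changes the expected utility of every schedule on every instance by at most $\epsilon+mk/\Lambda\le2\epsilon$.

The proposals and the losses depend on the schedule only through its levels $g_1\le\dots\le g_m$. Once the levels are fixed, the simulated utility has the form \eqref{eq:mixture}, with length $mk$ and thresholds in $\{0,\dots,B'\}$. Here $k=O(\kappa)$ and $\log B'=O(G+\kappa)$. Apply Theorem~\ref{thm:upper} to each of the $\binom{m+G}G$ sequences of levels, with failure probability $\delta/\binom{m+G}G$. We have $\ln\binom{m+G}G=O(m^{1/3}G^{2/3})$. Indeed, it is $0$ if $G=0$, at most $G\ln(2em/G)$ if $1\le G\le m$, and at most $m\ln(2eG/m)$ if $G\ge m$. So the stated sample size makes every simulated deviation at most $\epsilon$, and hence every true deviation at most $5\epsilon$. Replacing $\epsilon$ by $\epsilon/5$ completes the proof.
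\end{proof}

\end{document}
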